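\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\title{The Nerves of Steel Conjecture fails for Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
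\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\K}{\mathtt{K}}
\newcommand{\SBim}{\mathtt{SBim}}
\newcommand{\modK}{\mathrm{mod}\text{-}\mathcal{K}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
Balmer's Nerves of Steel Conjecture, extended to non-symmetric categories in \cite{NVY}, identifies the homological spectrum of a rigid monoidal triangulated category with its prime spectrum. It was disproved in \cite{BHR, Co} by means of universal categories designed for that purpose. We show that it also fails for one of the central categories of representation theory, the homotopy category of Soergel bimodules. For an irreducible Coxeter group which is neither finite nor affine, this happens for every Kac--Moody realisation in characteristic at least five, and over the real numbers whenever the rank is at least five. A single prime can lie under uncountably many homological primes.
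\end{abstract}

\maketitle

\section{Introduction}

The homological spectrum of a rigid tensor-triangulated category was defined by Balmer in \cite{Ba}. It governs tensor-nilpotence of morphisms, and it surjects onto the Balmer spectrum, which governs thick ideals of objects. The Nerves of Steel Conjecture asserts that the surjection is a bijection. Nakano, Vashaw and Yakimov carried the construction and the conjecture over to monoidal triangulated categories without a braiding in \cite{NVY}.

Counterexamples were found by Barthel, Hyslop and Ramzi \cite{BHR} and by Coulembier \cite{Co}. Both are universal constructions based on Deligne's interpolation categories. The superexponential growth of those categories is essential, since Hyslop \cite{Hy} proved the conjecture for Schur-finite rational rigid $2$-rings. See \cite{Ba2} for an integral form of Schur-finiteness, and \cite{Xu} for the failure of a generalised form of the conjecture for a band algebra. It is still expected that the two spectra agree for many naturally arising categories, see the introduction of \cite{NVY}. That paper confirms this for several non-symmetric families, including crossed products with infinite groups.

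The aim of this paper is to show that the two spectra differ for most Hecke categories. Let $\SBim$ be the category of Soergel bimodules for a Coxeter system $(W,S)$ with a realisation over a field $\bk$, see Section~\ref{sec:SBim}. Its bounded homotopy category $\K^b(\SBim)$ is rigid monoidal.

\begin{theorem*}
Let $(W,S)$ be an irreducible Coxeter system of finite rank, neither finite nor affine. The map
\[\Spc^{\mathrm h}\K^b(\SBim)\;\to\;\Spc\K^b(\SBim)\]
fails to be injective in each of the following cases.
\begin{enumerate}
\item The realisation comes from a generalised Cartan matrix and $\operatorname{char}\bk\ge5$. Unless $W$ is virtually free, some fibre then has at least $2^{\aleph_0}$ elements.
\item The realisation is a standard one over $\mR$ and $|S|\ge 5$.
\item The Coxeter system is universal, and the realisation is arbitrary with $\operatorname{char}\bk\ne2$. The zero ideal is then prime, and its fibre has at least $2^{\binom{|S|}{3}}$ elements.
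\end{enumerate}
\end{theorem*}

For instance, (1) and (2) both apply in type $E_{10}$. As far as we know, these are the first rigid counterexamples which were not constructed in order to be counterexamples. They are also of a new kind. The category $\K^b(\SBim)$ is generated, as a thick subcategory, by invertible objects (the Rouquier complexes and their shifts), and ranks of tensor powers grow only exponentially. A rational rigid $2$-ring generated by invertible objects is Schur-finite, so by \cite{Hy} it could not be a counterexample.

The proof has three steps. First we treat universal Coxeter groups. We let Soergel bimodules act on a zigzag algebra, and we deform this algebra by allowing two sides of a triangle to compose to the third. Neither action kills a non-zero complex. However, one particular morphism $B_sB_tB_uB_s\to B_s$ is zero in the first action and a split epimorphism in the second. Next we show that the resulting failure passes, by localisation, from suitable reflection subgroups to $W$. Finally we produce such subgroups. Over $\mR$ this uses a $p$-adic approximation argument.

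\begin{remark}
The plan of comparing two conservative functors, and of proving conservativity by looking at a highest indecomposable summand, comes from \cite{Co}. Actions on zigzag algebras go back to \cite{KS}, and were developed for Soergel bimodules in \cite{MT, KM}. The localisation of a Hecke category to matrices over the Hecke category of a reflection subgroup appears in \cite{Ha, Wi}; we reprove the version we need.

We do not decide the conjecture for finite and affine $W$, nor for all real realisations of rank three and four. Our categories are not symmetric, so the question of a natural symmetric counterexample is not addressed.
\end{remark}

\section{Preliminaries}

\subsubsection{Conventions} Throughout, $\bk$ is a field of characteristic different from $2$. Ideals in monoidal categories are two-sided. For a Coxeter system $(W,S)$ we write $\ell$ for the length function and $T$ for the set of reflections. The system is \emph{universal} if $st$ has infinite order for all $s\ne t$ in $S$. In that case we identify each element of $W$ with its unique reduced word.

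\subsection{The Nerves of Steel Conjecture}

\subsubsection{} Let $\cK$ be the category of compact objects in a rigidly-compactly generated monoidal triangulated category. This includes the bounded homotopy category of any essentially small, idempotent complete, rigid $\bk$-linear monoidal category, since the argument in \cite[\S 2.2]{Co} makes no use of the symmetry.

A proper thick ideal $\cP\subset\cK$ is \emph{prime} if for all $X,X'\notin\cP$ there is $M\in\cK$ with $X\otimes M\otimes X'\notin\cP$. The primes form the Balmer spectrum $\Spc\cK$.

\subsubsection{}\label{Freyd} Let $h:\cK\to\modK$ be the Yoneda embedding into the abelian category of finitely presented $\cK$-modules. It is the universal homological functor, and every object of $\modK$ is of the form $\im h(f)$ for a morphism $f$ in $\cK$. The category $\modK$ has a right exact tensor product for which $h$ is monoidal and each $h(X)$ is flat, see \cite[\S 3]{NVY}. A \emph{Serre ideal} is a Serre subcategory stable under tensoring on both sides.

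A \emph{homological prime} over $\cP\in\Spc\cK$ is a Serre ideal $\cS$ which is maximal among those with $h^{-1}(\cS)=\cP$, see \cite[Definition~4.3 and Remark~4.4]{NVY}. For braided $\cK$ this agrees with the definition in \cite{Ba}. We obtain a surjection
\begin{equation}\label{eq:comp}
\Spc^{\mathrm h}\cK\;\to\;\Spc\cK,\qquad \cS\mapsto h^{-1}(\cS),
\end{equation}
and the \emph{Nerves of Steel Conjecture} for $\cK$ says that it is a homeomorphism.

\begin{lemma}\label{lem:criterion}
Let $\cP$ be a prime and let $(\cS_i)_{i\in I}$ be Serre ideals with $h^{-1}(\cS_i)=\cP$. Assume that for all $i\ne j$ there is a morphism $f:X\to Z$ with $Z\notin\cP$, such that one of $\cS_i,\cS_j$ contains $\im h(f)$ and the other contains $\coker h(f)$. Then the fibre of \eqref{eq:comp} over $\cP$ has at least $|I|$ elements.
\end{lemma}
\begin{proof}
By Zorn's lemma, each $\cS_i$ lies in a homological prime over $\cP$. A Serre subcategory containing both $\cS_i$ and $\cS_j$ contains $h(Z)$, so these homological primes are distinct.
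\end{proof}

\subsection{Soergel bimodules}\label{sec:SBim}

\subsubsection{} A \emph{realisation} of $(W,S)$ is a finite-dimensional $\bk W$-module $V$ with elements $\alpha_s\in V$ and $\alpha_s^\vee\in V^\ast$, for $s\in S$, such that $\langle\alpha_s^\vee,\alpha_s\rangle=2$ and $s(v)=v-\langle\alpha_s^\vee,v\rangle\alpha_s$. For every other reflection $t$ we choose an expression $t=wsw^{-1}$ and put $\alpha_t=w\alpha_s$ and $\alpha_t^\vee=w\alpha_s^\vee$. Up to scalars, these do not depend on the choice.

A realisation over $\mR$ is \emph{standard} if the $\alpha_s$ are linearly independent and $\langle\alpha_s^\vee,\alpha_t\rangle=-2\cos(\pi/m_{st})$, with $m_{st}$ the order of $st$. A realisation \emph{comes from a generalised Cartan matrix} $(a_{st})$, with Weyl group $W$, if it is obtained by extension of scalars from a lattice $\Lambda$ with $\alpha_s\in\Lambda$, $\alpha_s^\vee\in\Lambda^\ast$ and $\langle\alpha_s^\vee,\alpha_t\rangle=a_{st}$.

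\subsubsection{} We use the definition of Abe \cite{Abe}, which allows non-faithful realisations. Let $R$ be the symmetric algebra of $V$, with $V$ in degree $2$, and let $Q$ be its field of fractions. We consider $R$-bimodules $M$, free of finite rank on either side, together with a decomposition
\[M\otimes_RQ=\bigoplus_{w\in W}M_Q^w,\qquad\text{where } mf=w(f)m\text{ for } m\in M^w_Q,\ f\in R.\]
Morphisms must respect the decompositions, and $(M\otimes_R N)_Q^w=\bigoplus_{xy=w}M^x_Q\otimes_QN^y_Q$. A map which is linear on one side and respects the decompositions is automatically linear on the other side. The \emph{support} of $M$ is the set of $w$ with $M^w_Q\ne0$.

We write $R_w$ for the bimodule of rank one with support $\{w\}$. For $t\in T$ we have $B_t=R\otimes_{R^t}R$, with support $\{1,t\}$. For a word $w=(s_1,\dots,s_n)$ in $S$ we put $B_w=B_{s_1}\otimes\cdots\otimes B_{s_n}$. Then $\SBim$ is the category of graded direct summands of finite direct sums of grading shifts of the $B_w$, with morphisms of degree zero. For reflection faithful $V$ this is the category of \cite{So}, and under mild hypotheses it is equivalent to the diagrammatic category of \cite{EW}, see \cite{Abe}. We suppress grading shifts, and $\Hom(B_v,B_w)$ will denote the $R$-module of morphisms of all degrees.

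\subsubsection{} Put $\partial_t(f)=(f-t(f))/\alpha_t$. Identifying $B_t\otimes B_t$ with $R\otimes_{R^t}R\otimes_{R^t}R$, we have morphisms
\begin{align*}
\varepsilon&:B_t\to R, & f\otimes g&\mapsto fg, & \delta&:B_t\to B_t\otimes B_t, & f\otimes g&\mapsto f\otimes1\otimes g,\\
\eta&:R\to B_t, & 1&\mapsto\tfrac12(\alpha_t\otimes1+1\otimes\alpha_t), & \mu&:B_t\otimes B_t\to B_t, & f\otimes g\otimes g'&\mapsto f\partial_t(g)\otimes g'.
\end{align*}
They make $B_t$ a Frobenius algebra, so $\SBim$ is rigid. Moreover, for $f\in R=\End(\unit)$,
\begin{equation}\label{eq:rel}
\mu\circ\delta=0,\qquad \varepsilon\circ\eta=\alpha_t,\qquad f\otimes\id_{B_t}-\id_{B_t}\otimes t(f)=\eta\circ\partial_t(f)\circ\varepsilon.
\end{equation}
For a word $w$, let $w\setminus i$ be the word with the $i$th letter removed. Applying $\varepsilon$ and $\eta$ at that letter gives $\varepsilon_i:B_w\to B_{w\setminus i}$ and $\eta_i:B_{w\setminus i}\to B_w$.

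\begin{theorem}[\cite{Abe, EL, EW}]\label{thm:pres}
Let $(W,S)$ be universal, with any realisation.
\begin{enumerate}
\item The $\bk$-linear monoidal category of the $B_w$, with morphisms of all degrees, is generated by the algebra $R$ of endomorphisms of $\unit$ and the Frobenius algebras $B_s$ for $s\in S$, subject only to the relations \eqref{eq:rel}.
\item Let $v,w$ be reduced words with $\ell(v)\le\ell(w)$. The left $R$-module $\Hom(B_w,B_v)$ is spanned by morphisms of the form $\phi\circ\varepsilon_i$, together with the identity if $v=w$. Likewise, $\Hom(B_v,B_w)$ is spanned by morphisms $\eta_i\circ\phi$, together with the identity if $v=w$.
\end{enumerate}
\end{theorem}

Part (1) is the equivalence with the diagrammatic category in \cite[Theorem~1.1]{Abe}, where the hypothesis on finite dihedral subgroups is now empty. Part (2) is read off from the double leaves basis in \cite[\S 6]{EW}: every light leaf out of a reduced word, other than the identity, starts with a dot. Both statements involve finitely many letters at a time, so they remain true for infinite $S$.

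\subsection{Reflection subgroups}

From now on $(W,S)$ has finite rank, $V$ is a realisation and $\cK=\K^b(\SBim)$.

\subsubsection{} For $w\in W$ let $N(w)=\{t\in T\mid\ell(wt)<\ell(w)\}$. With $+$ denoting symmetric difference, we have $N(xy)=N(y)+y^{-1}N(x)y$. For a subspace $U\subset V$ we put
\[T_U=\{t\in T\mid\alpha_t\in U\},\qquad S_U=\{t\in T_U\mid N(t)\cap T_U=\{t\}\},\]
\[Y=\{y\in W\mid N(y)\cap T_U=\varnothing\},\qquad \Omega=\{\omega\in Y\mid\omega U=U\},\]
and we let $W_U$ be the subgroup generated by $T_U$. A reflection lies in $T_U$ if and only if it acts trivially on $V/U$, so $T\cap W_U=T_U$. By Dyer's theorem \cite[\S 3]{Dy}, the pair $(W_U,S_U)$ is a Coxeter system, possibly of infinite rank, and $Y$ is a set of representatives for $W/W_U$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item Let $y\in Y$, $s\in S$ and $t=y^{-1}sy$. If $t\in T_U$, then $t\in S_U$ and $sy\notin Y$. If $t\notin T_U$, then $sy\in Y$.
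\item A suffix of a reduced expression of an element of $Y$ lies in $Y$. Every element of $S_U$ is of the form $y^{-1}sy$ with $y\in Y$ and $s\in S$.
\item The set $\Omega$ is a group with $Y\Omega=Y$, and it acts on $S_U$ by conjugation.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $N(sy)=N(y)+\{t\}$, which decides whether $sy\in Y$. If $t\in T_U$, then intersecting $N(sy)=N(yt)=N(t)+tN(y)t$ with $T_U$ gives $\{t\}=N(t)\cap T_U$. This proves (1).

If $z$ is a suffix of $w$, then $N(z)\subset N(w)$. For $r\in S_U$ we have $r\in N(r)$, so a reduced expression of $r$ has a suffix $sy$ with $r=y^{-1}sy$ and $N(y)\subset N(r)\setminus\{r\}$. This proves (2).

Conjugation by $\omega\in\Omega$ preserves $T_U$. The formula for $N(xy)$ thus shows that $Y\omega\subset Y$ and $\omega^{-1}\in Y$. For $r=y^{-1}sy$ as in (2), we find $\omega^{-1}r\omega=(y\omega)^{-1}s(y\omega)\in S_U$ by (1).
\end{proof}

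\begin{definition}
The subspace $U$ is \emph{admissible} if $(W_U,S_U)$ is universal and $|S_U|\ge3$.
\end{definition}

\section{A family of conservative functors}

In this section we fix an admissible subspace $U\subset V$. All words are words in $S_U$.

\subsection{The local category}

\subsubsection{} Let $\cO$ be the completion of the localisation of $R$ at the prime ideal $UR$. It is a complete regular local ring, flat over $R$. We denote its maximal ideal by $\fm$, and the residue of $f\in\cO$ by $\bar f$. The group $W_U$ acts on $\cO$, and acts trivially on $\cO/\fm$. For $r\in S_U$, the operator $\partial_r$ extends to $\cO$ and $\cO=\cO^r\oplus\alpha_r\cO^r$. Hence the $\cO$-bimodule $C_r:=\cO\otimes_{\cO^r}\cO$ is isomorphic both to $\cO\otimes_RB_r$ and to $B_r\otimes_R\cO$. The same then holds for the tensor product $C_w$ attached to a word $w$.

Over the field of fractions of $\cO$, the $C_w$ inherit decompositions indexed by $W_U$. We let $\cH$ be the monoidal category of direct summands of finite direct sums of the $C_w$, with the bimodule maps respecting these decompositions. The \emph{stalk} $X^w$ of $X\in\cH$ is the image of $X$ in the component labelled by $w$. If $w$ is reduced, then $(C_w)^w$ is free of rank one over $\cO$, and all other elements in the support of $C_w$ are shorter than $w$. We then write $\phi^w\in\cO$ for the scalar by which $\phi\in\End(C_w)$ acts on this stalk, viewed as a left module.

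\begin{lemma}\label{lem:H}
\begin{enumerate}
\item We have $\Hom_{\cH}(C_v,C_w)=\cO\otimes_R\Hom(B_v,B_w)$, and Theorem~\ref{thm:pres} holds for the objects $C_w$ with $\cO$ in place of $R$.
\item The category $\cH$ is Krull--Schmidt. For reduced $w$, exactly one indecomposable summand $D_w$ of $C_w$ has a non-zero stalk at $w$, and every indecomposable object is isomorphic to some $D_w$.
\item A non-invertible endomorphism of $D_w$ acts on $(D_w)^w$ by an element of $\fm$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $\Hom(B_v,B_w)$ is the kernel of the map which sends a left $R$-linear map $B_v\to B_w$ to its off-diagonal components over $Q$. Since $\cO$ is a flat $R$-algebra and a domain, the first claim follows, and with it the analogue of Theorem~\ref{thm:pres}(2). The relations \eqref{eq:rel} hold in $\cH$ for all $f\in\cO$. In the category presented by these relations, the third one lets us move all elements of $\cO$ to the left. Its morphism spaces are therefore quotients of $\cO\otimes_R\Hom(B_v,B_w)$, and so they map bijectively to those of $\cH$. This proves (1).

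Endomorphism rings in $\cH$ are finite over the complete local ring $\cO$, so $\cH$ is Krull--Schmidt. The existence and uniqueness of $D_w$ hold because $(C_w)^w$ has rank one. By (1), an idempotent $e\in\End(C_w)$ with $e^w=0$ factors through $\bigoplus_iC_{w\setminus i}$. Since also $C_r\otimes C_r\cong C_r\oplus C_r$, part (2) follows by induction on the length of words. Part (3) holds because $\End(D_w)\to\cO$ is a surjection of local rings.
\end{proof}

\subsubsection{} Every object $X$ of $\K^b(\cH)$ is represented by a \emph{minimal} complex, meaning that no component of the differential between indecomposable summands is invertible. This complex is unique up to isomorphism. For $X\ne0$ we let $\ell(X)$ be the largest $\ell(w)$ for which $D_w$ occurs in it. In this section, lengths are taken in $(W_U,S_U)$.

\begin{lemma}\label{lem:prime}
For non-zero $X,X'\in\K^b(\cH)$ there is $r\in S_U$ such that $X\otimes C_r\otimes X'$ is non-zero, with $\ell(X\otimes C_r\otimes X')>\ell(X)+\ell(X')$.
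\end{lemma}
\begin{proof}
Take $X$ and $X'$ minimal, containing $D_w$ and $D_{w'}$ with $\ell(w)=\ell(X)$ and $\ell(w')=\ell(X')$. By Lemma~\ref{lem:H}, the stalks $X^w$ and $(X')^{w'}$ are non-zero complexes of free $\cO$-modules whose differentials vanish modulo $\fm$. As $|S_U|\ge3$, we can choose $r$ for which $wrw'$ is reduced. By uniqueness of reduced words, this is the only way to write $wrw'$ as a product of elements in the supports of $X$, $C_r$ and $X'$. The stalk of $X\otimes C_r\otimes X'$ at $wrw'$ is therefore $X^w\otimes(C_r)^r\otimes(X')^{w'}$. It is non-zero with differential vanishing modulo $\fm$, so it is not contractible. Taking stalks is an additive functor, so both claims follow.
\end{proof}

\subsection{Deformed zigzag algebras}

\subsubsection{} Let $\mL$ be an algebraic closure of $\cO/\fm$. For all distinct $s,t\in S_U$ and $i\in\{1,2,3\}$ we choose $\lambda^i_{st}\in\mL^\times$ such that
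\begin{equation}\label{eq:lambda}
4+\sum_{i=1}^3\lambda^i_{st}/\lambda^i_{ts}\;=\;\langle\alpha_s^\vee,\alpha_t\rangle.
\end{equation}
To do so, order each pair $\{s,t\}$, put $\lambda^i_{ts}=1$, and let the $\lambda^i_{st}$ be the roots of
\[z^3-(\langle\alpha_s^\vee,\alpha_t\rangle-4)z^2+(\langle\alpha_t^\vee,\alpha_s\rangle-4)z-1.\]

\subsubsection{} Let $\Theta$ be any set of three-element subsets of $S_U$. We define an $\mL$-algebra
\[A=A_\Theta=\bigoplus_{s,t\in S_U}e_sAe_t\]
with orthogonal idempotents $e_s$. The space $e_sAe_s$ has basis $\{e_s,x_s\}$. For $s\ne t$, the space $e_sAe_t$ has a basis of seven \emph{arrows}
\[a_{st},\quad a'_{st},\quad c_{st},\quad c'_{st},\quad d^1_{st},\quad d^2_{st},\quad d^3_{st}.\]
We set $x_s^2=0$ and let $x_s$ annihilate all arrows on both sides. The non-zero products of two arrows are
\[a_{st}a'_{ts}=a'_{st}a_{ts}=c_{st}c'_{ts}=c'_{st}c_{ts}=x_s,\qquad d^i_{st}d^i_{ts}=\lambda^i_{st}x_s,\]
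\[a_{st}a_{tu}=a'_{su}\qquad\text{if }\{s,t,u\}\in\Theta.\]
For either bracketing, the only non-zero products of three arrows are
\begin{equation}\label{eq:triple}
a_{st}a_{tu}a_{us}=x_s\qquad\text{for }\{s,t,u\}\in\Theta.
\end{equation}
Hence $A$ is associative. The arrows $a$ carry the deformation, the arrows $d$ serve to match the Cartan matrix, and the arrows $c$ will be used to detect complexes.

Define $\tr:e_sAe_s\to\mL$ by $\tr(e_s)=0$ and $\tr(x_s)=1$. For all $s,t$, the pairing $e_sAe_t\times e_tAe_s\to\mL$ given by $(b',b)\mapsto\tr(b'b)$ is perfect. As $b$ runs through our basis of $Ae_s$, we write $b^\ast\in e_sA$ for the dual basis. All $A$-bimodules $M$ are assumed to satisfy $M=\bigoplus e_sMe_t$.

\begin{proposition}\label{prop:Phi}
There is an additive monoidal functor $\Phi_\Theta$ from $\cH$ to $A$-bimodules which sends $C_s$ to $Ae_s\otimes_{\mL}e_sA$, sends $f\in\cO=\End(\unit)$ to multiplication by
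\[\rho(f)=\sum_{s\in S_U}\big(\bar f\,e_s+\overline{\partial_s(f)}\,x_s\big),\]
and sends the structure morphisms of $C_s$ to
\[\varepsilon(p\otimes q)=pq,\qquad \delta(p\otimes q)=p\otimes e_s\otimes q,\qquad \eta(p)=\sum_bpb\otimes b^\ast,\qquad \mu(p\otimes m\otimes q)=\tr(m)\,p\otimes q.\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:H}(1) we only need to check the relations. The formal sum $\rho(f)$ commutes with $A$. Moreover, $\rho$ is multiplicative because $\partial_s(fg)=\partial_s(f)g+s(f)\partial_s(g)$ and $\overline{s(f)}=\bar f$.

Sending $p\otimes q$ to $m\mapsto p\tr(qm)$ embeds the bimodule $Ae_s\otimes e_sA$ into $\End_{\mL}(Ae_s)$. Under this embedding $\mu$ becomes composition and $\eta(p)$ becomes left multiplication by $p$. So $\eta$ is a bimodule map, and it is a unit for the associative product $\mu$. The coalgebra axioms and the Frobenius relations are immediate from the formulas.

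It remains to check \eqref{eq:rel}. We have $\mu\circ\delta=0$ because $\tr(e_s)=0$. Next,
\[\eta(e_s)=x_s\otimes e_s+e_s\otimes x_s,\]
so $\varepsilon\eta(e_s)=2x_s$. For $t\ne s$, equation \eqref{eq:lambda} gives
\[\varepsilon\eta(e_t)=\sum_{b\in e_tAe_s}bb^\ast=\Big(4+\sum_i\lambda^i_{ts}/\lambda^i_{st}\Big)x_t=\langle\alpha_t^\vee,\alpha_s\rangle x_t.\]
Since $\bar\alpha_s=0$, this says that $\varepsilon\circ\eta=\rho(\alpha_s)$. Finally, using $\partial_s\circ s=-\partial_s$ and $\partial_s^2=0$, both sides of the third relation send the generator $e_s\otimes e_s$ to $\overline{\partial_s(f)}\,(x_s\otimes e_s+e_s\otimes x_s)$.
\end{proof}

\subsubsection{} For a non-empty word $w=(s_1,\dots,s_n)$ we thus have
\begin{equation}\label{eq:PhiC}
\Phi_\Theta(C_w)=Ae_{s_1}\otimes e_{s_1}Ae_{s_2}\otimes\cdots\otimes e_{s_{n-1}}Ae_{s_n}\otimes e_{s_n}A.
\end{equation}
For distinct $s,t,u\in S_U$, consider the morphism
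\[g_{stu}=\mu\circ(\id\otimes\varepsilon\otimes\varepsilon\otimes\id):\;C_s\otimes C_t\otimes C_u\otimes C_s\to C_s.\]

\begin{lemma}\label{lem:g}
The morphism $\Phi_\Theta(g_{stu})$ is a split epimorphism if $\{s,t,u\}\in\Theta$, and is zero otherwise.
\end{lemma}
\begin{proof}
In terms of \eqref{eq:PhiC}, it is the identity on the two outer factors, tensored with the linear form $p\otimes q\otimes m\mapsto\tr(pqm)$ on $e_sAe_t\otimes e_tAe_u\otimes e_uAe_s$. Now apply \eqref{eq:triple}.
\end{proof}

\subsection{The homotopy category}

We keep the notation $\Phi_\Theta$ for the induced functor on bounded homotopy categories. In contrast with Lemma~\ref{lem:g}, the objects which it kills do not depend on $\Theta$.

\begin{proposition}\label{prop:cons}
If $X\in\K^b(\cH)$ is non-zero, then so is $\Phi_\Theta(X)$.
\end{proposition}
\begin{proof}
The objects killed by $\Phi_\Theta$ form an ideal. By Lemma~\ref{lem:prime}, it therefore suffices to treat minimal complexes $X$ with $n:=\ell(X)\ge2$. Fix a summand $D_w$ in some degree $j$, with $w=(s_1,\dots,s_n)$. Let $\mL_s$ be the one-dimensional simple left or right $A$-module at $s$, and consider the additive functor
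\[\Psi=\mL_{s_1}\otimes_A\Phi_\Theta(-)\otimes_A\mL_{s_n}\]
from $\cH$ to vector spaces. It satisfies $\Psi(f\phi)=\bar f\,\Psi(\phi)$ for $f\in\cO$ and any morphism $\phi$. We will show that $H^j\Psi(X)\ne0$.

By \eqref{eq:PhiC}, the space $\Psi(C_w)$ has a basis of tensor products of arrows. Let
\[\xi=c_{s_1s_2}\otimes c_{s_2s_3}\otimes\cdots\otimes c_{s_{n-1}s_n},\]
and let $\xi^\ast$ be the linear form which takes the coefficient of $\xi$. We claim that
\begin{equation}\label{eq:xi}
\Psi(\varepsilon_i)(\xi)=0\qquad\text{and}\qquad\xi^\ast\circ\Psi(\eta_i)=0\qquad\text{for }1\le i\le n.
\end{equation}
For $i=1$ the non-empty word $w\setminus i$ does not start with $s_1$, so $\Psi(C_{w\setminus i})=0$. The case $i=n$ is the same. Otherwise write $(s,t,u)=(s_{i-1},s_i,s_{i+1})$, where $s=u$ is allowed. The first equation follows from $c_{st}c_{tu}=0$. The map $\Psi(\eta_i)$ is induced by
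\[e_sAe_u\to e_sAe_t\otimes e_tAe_u,\qquad p\mapsto\sum_{b\in e_uAe_t}pb\otimes b^\ast.\]
The only term with second factor $c_{tu}$ is $pc'_{ut}\otimes c_{tu}$, and $pc'_{ut}$ never involves $c_{st}$. This proves \eqref{eq:xi}.

Now let $v$ be reduced with $\ell(v)\le n$, and consider $\phi:C_w\to C_v$ and $\psi:C_v\to C_w$. By \eqref{eq:xi} and Lemma~\ref{lem:H}(1), we have $\Psi(\phi)(\xi)=0$ and $\xi^\ast\circ\Psi(\psi)=0$ if $v\ne w$, while for $v=w$
\[\Psi(\phi)(\xi)=\overline{\phi^w}\,\xi\qquad\text{and}\qquad\xi^\ast\circ\Psi(\psi)=\overline{\psi^w}\,\xi^\ast.\]
Applied to the idempotent defining $D_w$, this shows that $\xi$ lies in the summand $\Psi(D_w)$. We regard $\xi$ as an element of $\Psi(X)$ in degree $j$, and extend $\xi^\ast$ by zero on the other summands. Every component of the differential which leaves or enters our $D_w$ extends by zero to a morphism $\phi$ or $\psi$ as above. When $v=w$, its scalar lies in $\fm$, by minimality and Lemma~\ref{lem:H}(3). Hence $\xi$ is a cycle and $\xi^\ast$ vanishes on boundaries. As $\xi^\ast(\xi)=1$, the class of $\xi$ is non-zero.
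\end{proof}

\section{The counterexamples}

\subsection{Localisation}

We still fix an admissible subspace $U$.

\subsubsection{} For $y\in Y$ and $X\in\cH$ we have the $(R,\cO)$-bimodule $R_y\otimes_RX$, with a decomposition supported in $yW_U$. Let $\cM$ be the category of finite direct sums of these, with the bimodule maps respecting the decompositions. The cosets $yW_U$ are disjoint, so $\cM\simeq\bigoplus_{y\in Y}\cH$. The category $\cH$ acts on $\cM$ from the right. We abbreviate $\cO_y=R_y\otimes_R\cO$.

Let $s\in S$, $y\in Y$ and $t=y^{-1}sy$. We have $B_s\otimes R_y\cong R_y\otimes B_t$, compatibly with $\varepsilon$ and, up to a non-zero scalar, with $\mu$. The cokernel of the inclusion $B_t\hookrightarrow R\oplus R_t$ is annihilated by $\alpha_t$, which is a unit in $\cO$ when $t\notin T_U$. Lemma~\ref{lem:Y}(1) therefore gives
\begin{equation}\label{eq:local}
B_s\otimes\cO_y\;\cong\;\begin{cases}\cO_y\otimes C_t&\text{if }t\in S_U,\\ \cO_y\oplus\cO_{sy}&\text{if }sy\in Y,\end{cases}
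\end{equation}
and exactly one of the two cases occurs. In the second, $\varepsilon$ becomes the projection onto $\cO_y$.

It follows that $\SBim$ acts on $\cM$ from the left, commuting with the action of $\cH$. We obtain exact functors $\cK\to\K^b(\cH)$, $X\mapsto X_{y,z}$, for $y,z\in Y$, defined by
\[X\otimes\cO_z=\bigoplus_{y\in Y}\cO_y\otimes X_{y,z}.\]
For given $X$ and $z$ this sum is finite, and there are natural isomorphisms
\begin{equation}\label{eq:matrix}
(X\otimes X')_{y,z}\;\cong\;\bigoplus_{x\in Y}X_{y,x}\otimes X'_{x,z}.
\end{equation}

\begin{lemma}\label{lem:P}
The subcategory $\cP_U=\{X\in\cK\mid X_{y,z}=0\text{ for all }y,z\in Y\}$ is a prime thick ideal.
\end{lemma}
\begin{proof}
It is a proper thick ideal by \eqref{eq:matrix}. By \eqref{eq:local} we have $(B_s)_{sy,y}=\cO$ whenever $y,sy\in Y$. Lemma~\ref{lem:Y}(2) shows that any two elements of $Y$ are connected by such steps, and that every $C_r$ with $r\in S_U$ equals $(B_s)_{y,y}$ for some $s$ and $y$. Hence, for all $y,z\in Y$ and $r\in S_U$, there is $M\in\SBim$ for which $C_r$ is a summand of $M_{y,z}$.

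Now suppose that $X_{x,y}\ne0$ and $X'_{z,x'}\ne0$. By Lemma~\ref{lem:prime} there is $r$ with $X_{x,y}\otimes C_r\otimes X'_{z,x'}\ne0$. For $M$ as above, this object is a summand of $(X\otimes M\otimes X')_{x,x'}$.
\end{proof}

\subsubsection{} Recall that the Rouquier complex $F_s=(B_s\xrightarrow{\varepsilon}R)$, with $B_s$ in degree zero, is invertible in $\cK$, see \cite{Ro}. We use these complexes to lift the morphisms $g_{stu}$ to $\cK$. For $r\in S_U$ and $\omega\in\Omega$ we write $r^\omega=\omega^{-1}r\omega$.

\begin{lemma}\label{lem:lift}
For distinct $s,t,u\in S_U$ there is a morphism $f:X\to Z$ in $\cK$, with $Z\notin\cP_U$, such that
\begin{enumerate}
\item $X_{y,z}=0=Z_{y,z}$, unless $y=z\in\Omega$;
\item for $\omega\in\Omega$, the morphism $f_{\omega,\omega}$ is isomorphic to the tensor product of $g_{s^\omega t^\omega u^\omega}$ with an object of $\K^b(\cH)$.
\end{enumerate}
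\end{lemma}
\begin{proof}
Write $r\in S_U$ as $y^{-1}s_0y$ with $y\in Y$ and $s_0\in S$. Let $F_y$ be the product of the Rouquier complexes along a reduced expression of $y$, and put $G_r=F_y^{-1}\otimes B_{s_0}\otimes F_y$. Conjugating $\varepsilon$ and $\mu$ gives morphisms $G_r\to\unit$ and $G_r\otimes G_r\to G_r$.

Let $\omega\in\Omega$. For each suffix $z$ of $y$ we have $z\omega\in Y$, so \eqref{eq:local} gives $F_y\otimes\cO_\omega\cong\cO_{y\omega}$ in $\K^b(\cM)$. Also $B_{s_0}\otimes\cO_{y\omega}\cong\cO_{y\omega}\otimes C_{r^\omega}$. Therefore
\[G_r\otimes\cO_\omega\cong\cO_\omega\otimes C_{r^\omega},\]
and the two morphisms above correspond to $\varepsilon$ and to a non-zero multiple of $\mu$. Consequently the composite
\[\tilde g:\;G_s\otimes G_t\otimes G_u\otimes G_s\to G_s\otimes G_s\to G_s\]
has the property that $\tilde g\otimes\cO_\omega$ is isomorphic to $\cO_\omega\otimes g_{s^\omega t^\omega u^\omega}$.

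Let $\kappa\in\cK$ be the Koszul complex of $R$ on a basis of $U$. Then $\kappa_{y,z}=0$ for $y\ne z$, and $\kappa_{y,y}$ is the Koszul complex of $\cO$ on a basis of $y^{-1}U$. Since $\fm\cap V=U$, the latter is contractible unless $y\in\Omega$. So $f=\tilde g\otimes\kappa$ satisfies (1) and (2). Finally, $Z_{1,1}\cong C_s\otimes\kappa_{1,1}$ is not contractible, because its differential has coefficients in $\fm$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $U$ be admissible, and let $\nu\ge1$ be the cardinality of the set of $\Omega$-orbits of three-element subsets of $S_U$. Then the fibre of
\[\Spc^{\mathrm h}\K^b(\SBim)\to\Spc\K^b(\SBim)\]
over $\cP_U$ has at least $2^\nu$ elements.
\end{theorem}
\begin{proof}
Let $\Theta$ be one of the $2^\nu$ sets of three-element subsets which are stable under $\Omega$. Each functor $X\mapsto\Phi_\Theta(X_{y,z})$ is an exact functor from $\cK$ to a homotopy category of bimodules, so it extends to an exact functor between the categories of finitely presented modules. Let $\cS_\Theta\subset\modK$ be the intersection of the kernels of these extensions. It is a Serre subcategory, and
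\[\im h(f)\in\cS_\Theta\quad\Longleftrightarrow\quad\Phi_\Theta(f_{y,z})=0\text{ for all }y,z\in Y.\]
By \eqref{eq:matrix}, the condition on the right is preserved when $f$ is tensored on either side with an object of $\cK$. As each $h(X)$ is flat, $\cS_\Theta$ is stable under tensoring with representable modules. It is then a Serre ideal, because every module is a quotient of a representable one and the tensor product is right exact. By Proposition~\ref{prop:cons} we have $h^{-1}(\cS_\Theta)=\cP_U$, which is prime by Lemma~\ref{lem:P}.

Now take two different stable sets, and say that $\{s,t,u\}$ lies in $\Theta'$ but not in $\Theta$. Let $f:X\to Z$ be as in Lemma~\ref{lem:lift}. By Lemma~\ref{lem:g}, every $\Phi_\Theta(f_{y,z})$ is zero and every $\Phi_{\Theta'}(f_{y,z})$ is a split epimorphism. Thus $\im h(f)\in\cS_\Theta$ and $\coker h(f)\in\cS_{\Theta'}$, and Lemma~\ref{lem:criterion} applies.
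\end{proof}

\subsection{Existence of admissible subspaces}

In this subsection $(W,S)$ is irreducible and neither finite nor affine. In particular $|S|\ge3$.

\subsubsection{}\label{Zariski} Let $E$ be the geometric representation of $W$ over $\mR$, with Tits form $(-,-)$ and radical $E_0$. We write $\beta_t\in E$ for the positive root of $t\in T$, so that $(\beta_t,\beta_t)=1$. For any $U$, the group $W_U$ acts trivially on $E$ modulo the span of the $\beta_r$ with $r\in S_U$. Hence
\begin{equation}\label{eq:span}
\operatorname{span}\{\beta_t\mid t\in T_U\}=\operatorname{span}\{\beta_r\mid r\in S_U\}.
\end{equation}

Let $G$ be the algebraic group of isometries of $E$ which act trivially on $E_0$. Benoist and de la Harpe \cite{BH} proved that $W$ is Zariski dense in $G$. The closure of any subgroup of finite index in $W$ therefore contains the identity component $G^\circ$.

The form is not positive semi-definite. It is positive definite on some plane: take the span of $\beta_s,\beta_t$ if some $m_{st}$ with $s\ne t$ is finite, and otherwise a plane of vectors with coordinate sum zero. Hence $\dim E/E_0\ge3$, and the Lie algebra $\mathfrak{so}(E/E_0)\ltimes\Hom(E/E_0,E_0)$ of $G$ is perfect.

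\begin{proposition}\label{prop:p}
Assume that $V$ comes from a generalised Cartan matrix and that $\operatorname{char}\bk\ge5$. Then $U=\bk\alpha_s$ is admissible, for any $s\in S$. If $W$ is not virtually free, then $\Omega$ has infinitely many orbits on the three-element subsets of $S_U$.
\end{proposition}
\begin{proof}
Let $t\ne t'$ be in $T_U$. Since $\alpha_t$ and $\alpha_{t'}$ are proportional, we have $\langle\alpha_t^\vee,\alpha_{t'}\rangle\langle\alpha_{t'}^\vee,\alpha_t\rangle=4$ in $\bk$. If $tt'$ had finite order, then $t$ and $t'$ would lie in a common finite parabolic subgroup, and this product would be the image of $0$, $1$, $2$ or $3$. So $(W_U,S_U)$ is universal.

The kernel $\Gamma$ of $W\to\GL(V)$ has finite index, because the action is defined over the prime field. It normalises $T_U$, so the subspace \eqref{eq:span} is stable under $\Gamma$, and hence under $G^\circ$. A $G^\circ$-stable subspace which is not contained in $E_0$ equals $E$. Therefore the $\beta_r$ with $r\in S_U$ span $E$, and $|S_U|\ge|S|\ge3$.

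Suppose that $S_U$ is finite. Then $\Omega$ permutes the finite spanning set $\{\pm\beta_r\mid r\in S_U\}$ of the faithful representation $E$, so it is finite. The stabiliser $\Omega W_U$ of $U$ contains $\Gamma$. Thus $W_U$, a free product of finitely many groups of order two, has finite index in $W$, and $W$ is virtually free.

Finally, suppose that $S_U$ is infinite and that there are only finitely many orbits. Then $(\beta_r,\beta_{r'})$ takes finitely many values for $r\ne r'$ in $S_U$. These values are non-positive by \cite[Theorem~4.4]{Dy}. By Ramsey's theorem, the value is a constant $b\le0$ on some infinite subset of $S_U$. The Gram matrix of $m$ of the corresponding roots has the eigenvalue $1-b\ne0$ with multiplicity at least $m-1$. For large $m$ this contradicts $\dim E<\infty$.
\end{proof}

Over $\mR$, distinct reflections no longer have proportional roots. Instead we look for three roots whose span is $p$-adically close to a subspace on which the Tits form has rank one.

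\begin{proposition}\label{prop:0}
If $V$ is a standard realisation over $\mR$ and $|S|\ge5$, then $V$ has an admissible subspace of dimension three.
\end{proposition}
\begin{proof}
We identify $E$ with the span of the simple roots in $V$. In the basis of simple roots, $E$, its form and $G$ are defined over a number field $F\subset\mR$. Moreover, the roots and the elements of $W$ have algebraic integers as coordinates.

Fix a root $\beta$. Since $\dim\beta^\perp\ge4$, the space $\beta^\perp$ contains a totally isotropic plane over some finite extension of $F$. Choose a prime $p$ and an embedding of this extension into $\mQ_p$. Let $E_p$ be the resulting form of $E$ over $\mQ_p$, and let $v_1,v_2\in E_p$ be a basis of the plane. The set of roots is bounded in $E_p$, and the closure $\overline W$ of $W$ in $G(\mQ_p)$ is a compact $p$-adic Lie group.

We claim that the Lie algebra $\mathfrak w$ of $\overline W$ equals the Lie algebra $\fg$ of $G(\mQ_p)$. It is stable under $W$, so it is an ideal of $\fg$ by Zariski density. Then $\mathfrak w$ acts trivially on $\fg/\mathfrak w$, and so does an open subgroup of $\overline W$. That subgroup meets $W$ in a subgroup of finite index, so $G^\circ$ acts trivially on $\fg/\mathfrak w$ as well. Thus $\mathfrak w\supset[\fg,\fg]=\fg$, by \ref{Zariski}.

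For $i=1,2$ the operator $n_i:v\mapsto(v,\beta)v_i-(v,v_i)\beta$ belongs to $\fg$. For a sufficiently small $c\in\mQ_p^\times$ we therefore have $\exp(cn_i)\in\overline W$, and
\[\exp(cn_i)(\beta)=\beta+cv_i.\]
So there are sequences of roots $(\gamma_{1,j})_j$ and $(\gamma_{2,j})_j$ which converge in $E_p$ to $\beta+cv_1$ and $\beta+cv_2$. Let $U_j$ be the $F$-span of $\beta,\gamma_{1,j},\gamma_{2,j}$. For large $j$ it has dimension three, and its $\mQ_p$-span converges in the Grassmannian of $E_p$ to the span $U_\infty$ of $\beta,v_1,v_2$. The form has rank one on $U_\infty$, so any two vectors of norm $1$ in $U_\infty$ have inner product $\pm1$.

If $t\ne t'$ are reflections for which $tt'$ has finite order, then $(\beta_t,\beta_{t'})$ is the cosine of a rational multiple of $\pi$ and differs from $\pm1$. The number field $F$ contains only finitely many such cosines. Suppose that infinitely many $U_j$ contain a pair $\beta_t,\beta_{t'}$ of this kind. By compactness, a subsequence of these pairs converges to a pair of vectors of norm $1$ in $U_\infty$. Their inner product is again one of those finitely many cosines, which is impossible.

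Let $U$ be the real span of $U_j$ for a large $j$. Every root in $U$ lies in $U_j$, so $(W_U,S_U)$ is universal. Since $U$ is spanned by three independent roots, \eqref{eq:span} gives $|S_U|\ge3$.
\end{proof}

\subsection{Proof of the main theorem}

We can now prove the theorem stated in the introduction.

\begin{proof}
Case (1) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:p}. Case (2) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:0}.

In case (3) we have $|S|\ge3$, so $U=V$ is admissible, with $S_U=S$ and $Y=\Omega=\{1\}$. Theorem~\ref{thm:main} then applies with $\nu=\binom{|S|}{3}$, and it only remains to see that $\cP_V=0$. For $X\in\cK$, the endomorphisms of $X$ of all internal degrees form a finitely generated graded $R$-module. By Lemma~\ref{lem:H}(1) and flatness, its completion at the irrelevant ideal is $\End(X_{1,1})$. Hence $X_{1,1}=0$ forces $X=0$.
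\end{proof}

\end{document}
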